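\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Df}{\Delta_{\mathrm{full}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Equidistribution of divergent diagonal orbits]{A short proof of the equidistribution of divergent diagonal orbits in the space of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
David and Shapira proved by entropy methods that almost all divergent orbits of type $(1,q,\dots,q)$ of the diagonal group equidistribute in the space of lattices as $q\to\infty$. We give a short proof of their theorem, in every dimension and for all denominators, which uses no entropy. A random reduced fraction with denominator $q$ is a random real number moved by at most $q^{-1+o(1)}$. Up to symmetry, the diagonal group does not detect such a move before the orbit diverges, and for real points the statement follows from Birkhoff's ergodic theorem.
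\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, $G=\SL_n(\RR)$ and $\Gamma=\SL_n(\ZZ)$. We identify $X=\Gamma\backslash G$ with the space of unimodular lattices of row vectors by $\Gamma g\mapsto\ZZ^ng$, and denote its $G$-invariant probability measure by $m$. This paper concerns the orbits in $X$ of the positive diagonal group
\[
A=\{a(t)=\diag(e^{t_1},\dots,e^{t_n})\mid t\in\RR^n_0\},\qquad
\RR^n_0=\Big\{t\in\RR^n\mid \sum t_i=0\Big\}.
\]
Fix a Lebesgue measure $\lambda$ on $\RR_0^n$, also written $dt$. An orbit $xA$ is \emph{divergent} if $a\mapsto xa$ is proper. It then carries the locally finite measure $\mu_{xA}(f)=\int f(xa(t))\,dt$.

These measures are infinite, so their limits are taken up to scalars. For nonzero locally finite measures $\mu_q$ on $X$, we write $[\mu_q]\to[m]$ if there are $c_q>0$ such that $c_q\mu_q(f)\to m(f)$ for all $f\in C_c(X)$. Equivalently, $\mu_q(f)/\mu_q(g)\to m(f)/m(g)$ for all $f,g\in C_c(X)$ with $m(g)\ne0$.

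\begin{defn}
For $y=(y_2,\dots,y_n)\in\RR^{n-1}$ put
\[
u_y=\begin{pmatrix}1&y\\0&I_{n-1}\end{pmatrix},\qquad x_y=\ZZ^nu_y,
\]
so that $x_y=x_{y'}$ exactly when $y-y'\in\ZZ^{n-1}$. For an integer $q\ge2$ put
\[
F_q=\{p/q\mid 1\le p\le q,\ (p,q)=1\},\qquad \Lambda_q=\{x_y\mid y\in F_q^{n-1}\}.
\]
\end{defn}

The orbits $xA$ with $x\in\Lambda_q$ are the divergent orbits of type $(1,q,\dots,q)$ in the terminology of David and Shapira. Our aim is to reprove their main theorem.

\begin{thm}[{\cite[Theorem 1.2]{DS20}}]\label{thm:main}
The following hold as $q\to\infty$.
\begin{enumerate}
\item There are subsets $\Lambda_q'\subseteq\Lambda_q$ with $|\Lambda_q'|/|\Lambda_q|\to1$ such that $[\mu_{x^{(q)}A}]\to[m]$ for every choice of points $x^{(q)}\in\Lambda'_q$.
\item For any $0<\alpha\le1$ and any subsets $\Lambda'_q\subseteq\Lambda_q$ with $|\Lambda'_q|\ge\alpha|\Lambda_q|$, we have $\big[\sum_{x\in\Lambda'_q}\mu_{xA}\big]\to[m]$.
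\item $\big[\sum_{x\in\Lambda_q}\mu_{xA}\big]\to[m]$.
\end{enumerate}
\end{thm}

All three parts will be read off from one statement about convergence in the mean. Let
\[
\Df=\{t\in\RR^n_0\mid t_1\ge-1,\ t_i\ge0\text{ for }i\ge2\},\qquad V_q=\lambda(\Df)(\ln q)^{n-1}.
\]

\begin{thm}\label{thm:mean}
For every $f\in C_c(X)$,
\[
\frac1{|\Lambda_q|}\sum_{x\in\Lambda_q}\big|V_q^{-1}\mu_{xA}(f)-m(f)\big|\longrightarrow0\qquad(q\to\infty).
\]
\end{thm}

\subsection{The idea of the proof}
Put $U=\{u_y\mid y\in\RR^{n-1}\}$ and $a_q(t)=a(t\ln q)$. We have
\begin{equation}\label{eq:comm}
u_y\,a_q(t)=a_q(t)\,u_z,\qquad\text{where } z_i=q^{t_i-t_1}y_i .
\end{equation}
The symmetry of $\Lambda_q$ reduces the problem to those $t$ with $t_i\ge0$ and $t_i-t_1<1$ for $i\ge2$. For such $t$, changing $y$ by $q^{-1+o(1)}$ hardly moves $x_ya_q(t)$. But a change of this size is enough to turn a uniformly random point of the unit cube into a uniformly random point of $F_q^{n-1}$. We may therefore forget the arithmetic and take $y$ real. The resulting measures are $U$-invariant, and Birkhoff's theorem holds almost everywhere for every $U$-invariant probability measure.

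\subsection{Earlier work}
Theorem \ref{thm:main} was proved in \cite{DS18} for $n=2$ and in \cite{DS20} in general. That proof counts the points of the translates of $\Lambda_q$ in Bowen balls, controls excursions to the cusp by a covering lemma, deduces that limit measures have maximal entropy, and invokes the uniqueness of the measure of maximal entropy. None of these steps is needed here. Entropy is also the method of later work on rates for $n=2$ \cite{DKMS} and on positive characteristic \cite{DPS}. It gives information about much thinner subsets of $\Lambda_q$, such as the bound on the number of bounded truncated orbits in \cite[Theorem 1.4]{DS20}, which we do not reprove.

The ingredients of our argument have known sources, and the contribution is the observation that they suffice. The truncation and symmetry of \S\ref{sec:trunc} are from \cite[\S2]{DS20}. Lemma \ref{lem:tight} is an easier, continuous version of a count in \cite[\S3.4]{DS20}, where Legendre's inclusion--exclusion estimate is used to rule out escape of mass. Here that estimate is used to pass from rational points to real ones. Averages over rational points are also compared with horospherical averages in \cite[\S5]{Luethi}. Lemma \ref{lem:generic} is classical: it is the argument of Hopf \cite{Hopf}, a close relative of Margulis' thickening argument. Finer results in the spirit of Proposition \ref{prop:real} are in \cite{KW,KSW}, but we do not use them.

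\subsection{Standard facts}
Besides Birkhoff's ergodic theorem for flows and Prokhorov's theorem, we use only Mahler's criterion (see \cite{BM}): the sets
\[
K_\eps=\{x\in X\mid \|w\|_\infty\ge\eps\text{ for all }0\ne w\in x\},\qquad\eps>0,
\]
are compact, and every compact subset of $X$ lies in one of them. Recall also that every $f\in C_c(X)$ is uniformly continuous, in the sense that $\sup_x|f(xg)-f(x)|\to0$ as $g\to I$.

\section{Truncation and symmetry of the orbits}\label{sec:trunc}

In this section we replace the whole orbit by a bounded piece of it. For a bounded set $\Omega\subseteq\RR^n_0$ of positive measure and a bounded continuous function $f$, write
\[
S_q^{\Omega}f(x)=\frac1{\lambda(\Omega)}\int_\Omega f(xa_q(t))\,dt .
\]
It is convenient to use the coordinates $s=(1+t_1,t_2,\dots,t_n)$, in which $\Df$ is the standard simplex $\{s_i\ge0,\ \sum s_i=1\}$.

\begin{lem}\label{lem:trunc}
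For $f\in C_c(X)$ we have $V_q^{-1}\mu_{xA}(f)-S_q^{\Df}f(x)\to0$, uniformly in $x\in\Lambda_q$.
\end{lem}

\begin{proof}
By rescaling, $V_q^{-1}\mu_{xA}(f)=\lambda(\Df)^{-1}\int_{\RR^n_0}f(xa_q(t))\,dt$. The lattice $x$ contains $qe_1,e_2,\dots,e_n$, so $xa_q(t)$ contains $q^{s_i}e_i$ for each $i$. Choose $c>0$ with $\operatorname{supp}f\subseteq K_{e^{-c}}$. Then the integrand vanishes unless $s_i\ge-c/\ln q$ for all $i$. These inequalities define a simplex which contains $\Df$ and whose volume tends to $\lambda(\Df)$.
\end{proof}

Next we pass to the part of $\Df$ on which $s_1$ is the largest coordinate, namely
\[
\Delta=\{t\in\RR^n_0\mid 0\le t_i\le 1+t_1\text{ for }i\ge2\}.
\]

\begin{lem}\label{lem:sym}
Given $f\in C_c(X)$, there are $f_1,\dots,f_n\in C_c(X)$ with $m(f_j)=m(f)$, and for each $q$ there are permutations $\pi_1,\dots,\pi_n$ of $\Lambda_q$, such that
\[
S_q^{\Df}f(x)=\frac1n\sum_{j=1}^nS_q^\Delta f_j(\pi_jx)\qquad(x\in\Lambda_q).
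\]
\end{lem}

\begin{proof}
Let $\mathcal L_q$ be the set of lattices $L=\ZZ^n+\ZZ\cdot\frac1q(p_1,\dots,p_n)$ with all $p_i$ coprime to $q$. Multiplying all the $p_i$ by a unit modulo $q$ does not change $L$, so we may take $p_1=1$. Hence $L\mapsto x=L\,\diag(q,1,\dots,1)$ is a bijection $\mathcal L_q\to\Lambda_q$, and
\[
xa_q(t)=Lq^s,\qquad\text{where }q^s=\diag(q^{s_1},\dots,q^{s_n}).
\]
Let $\sigma_j$ be the permutation matrix which exchanges coordinates $1$ and $j$, with $\sigma_1=I$. The map $L\mapsto L\sigma_j$ permutes $\mathcal L_q$; let $\pi_j$ be the corresponding permutation of $\Lambda_q$. Put $f_j(x)=f(x\sigma_j)$. Since $\sigma_j$ normalizes $G$, the homeomorphism $x\mapsto x\sigma_j$ of $X$ preserves $m$, so $m(f_j)=m(f)$. Moreover,
\[
f(Lq^s)=f_j\big((L\sigma_j)\,q^{s\sigma_j}\big).
\]
Up to null sets, $\Df$ is the disjoint union over $j$ of the pieces on which $s_j$ is largest, and the volume preserving map $s\mapsto s\sigma_j$ carries the $j$th piece onto $\Delta$. Integrating the last identity over the $j$th piece and summing over $j$ proves the lemma.
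\end{proof}

\section{Proof of the main theorem}

\subsection{Generic points on horospheres}
Let $v=\frac1n(1-n,1,\dots,1)$ and $g_r=a(rv)$. Conjugation $h\mapsto g_{-r}hg_r$ multiplies the off-diagonal entries of the first row by $e^r$ and those of the first column by $e^{-r}$, and fixes all other entries. Call $x\in X$ \emph{generic} if
\[
\lim_{R\to\infty}\frac1R\int_0^Rf(xg_r)\,dr=m(f)\qquad\text{for all }f\in C_c(X).
\]

\begin{lem}\label{lem:generic}
If $\nu$ is a $U$-invariant probability measure on $X$, then $\nu$-almost every point is generic.
\end{lem}

\begin{proof}
The flow $g_r$ is ergodic for $m$, by Mautner's argument. Indeed, if $\psi\in L^2(m)$ is fixed by the flow, then $\|h\psi-\psi\|_2=\|g_{-r}hg_r\psi-\psi\|_2$ for all $h\in G$. Letting $r\to\mp\infty$ shows that $\psi$ is fixed by $U$ and by its transpose, and these groups generate $G$. By Birkhoff's theorem and the separability of $C_c(X)$, the set $Y$ of generic points is Borel and $m(Y)=1$.

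Let $P$ be the group of matrices in $G$ with first row $(*,0,\dots,0)$. For $h\in P$, the matrix $g_{-r}hg_r$ converges to some $h_0\in G$ as $r\to+\infty$. By uniform continuity, $f(xhg_r)-f(xg_rh_0)\to0$ for all $f\in C_c(X)$ and $x\in X$. The function $x\mapsto f(xh_0)$ has the same integral as $f$, so $xh$ is generic whenever $x$ is. Thus $Y$ and its complement are $P$-invariant.

Now fix any $x\in X$. The set $\{g\in G\mid xg\notin Y\}$ is Haar null, and it contains $u_yP$ whenever $xu_y\notin Y$. Since $(y,h)\mapsto u_yh$ is a diffeomorphism of $\RR^{n-1}\times P$ onto an open subset of $G$, it follows that $xu_y\in Y$ for Lebesgue almost every $y$. Hence, by $U$-invariance and Fubini's theorem,
\[
\nu(Y)=\int_X\int_{[0,1]^{n-1}}1_Y(xu_y)\,dy\,d\nu(x)=1.\qedhere
\]
\end{proof}

\subsection{Orbits of real points}
Let $Q=(0,1]^{n-1}$, with Lebesgue measure. We first check that no mass escapes when $y$ is chosen at random from $Q$.

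\begin{lem}\label{lem:tight}
Let $0<\eps<1$, and let $t\in\RR^n_0$ satisfy $t_2,\dots,t_n\ge0$. Then the set of $y\in Q$ with $x_ya(t)\notin K_\eps$ has measure at most $2^{n-1}\eps^n$.
\end{lem}

\begin{proof}
The vectors of $x_ya(t)$ are
\[
\big(k_1e^{t_1},\,(k_1y_2+k_2)e^{t_2},\dots,(k_1y_n+k_n)e^{t_n}\big),\qquad k\in\ZZ^n.
\]
The nonzero ones with $k_1=0$ have norm at least $1$. So if $x_ya(t)\notin K_\eps$, there is an integer $1\le k_1<\eps e^{-t_1}$ such that $k_1y_i$ is within $\eps e^{-t_i}$ of an integer for every $i\ge2$. For a given $k_1$, this happens on a set of measure at most $\prod_{i\ge2}2\eps e^{-t_i}=(2\eps)^{n-1}e^{t_1}$. Sum over $k_1$.
\end{proof}

The next proposition is the analogue of Theorem \ref{thm:mean} for real points.

\begin{prop}\label{prop:real}
For every $f\in C_c(X)$,
\[
I_q:=\int_Q\big|S_q^\Delta f(x_y)-m(f)\big|\,dy\longrightarrow0\qquad(q\to\infty).
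\]
\end{prop}

\begin{proof}
Let $\nu_q$ be the distribution of $x_ya_q(t)$ when $(y,t)$ is uniform in $Q\times\Delta$. It is $U$-invariant, by \eqref{eq:comm} and the periodicity of $y\mapsto x_y$. The family $(\nu_q)$ is tight by Lemma \ref{lem:tight}. By Prokhorov's theorem, it is therefore enough to show that $I_q\to0$ along any subsequence on which $\nu_q$ converges, against bounded continuous functions, to a probability measure $\nu$. Such a limit is again $U$-invariant.

Put $\phi=f-m(f)$ and, for $R>0$, consider the bounded continuous function
\[
\phi_R(x)=\frac1R\int_0^R\phi(xg_r)\,dr .
\]
We have $a_q(t)g_r=a_q(t+rv/\ln q)$. For $0\le r\le R$, the polytope $\Delta$ and its translate by $rv/\ln q$ differ by a set of measure $O(R/\ln q)$. Hence $S_q^\Delta\phi=S_q^\Delta\phi_R+O_f(R/\ln q)$ uniformly on $X$, and so
\[
I_q=\int_Q|S_q^\Delta\phi(x_y)|\,dy\le\nu_q(|\phi_R|)+O_f(R/\ln q).
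\]
Along our subsequence this gives $\limsup I_q\le\nu(|\phi_R|)$ for every $R$. By Lemma \ref{lem:generic} and bounded convergence, $\nu(|\phi_R|)\to0$ as $R\to\infty$.
\end{proof}

\subsection{Rounding to reduced fractions}
It remains to compare real points with rational ones. Let $\varphi$ be Euler's function, so that $|F_q|=\varphi(q)$, and let $\omega(q)$ be the number of distinct prime factors of $q$.

\begin{lem}\label{lem:round}
There are maps $\rho_q:(0,1]\to F_q$, whose fibres are intervals of length $1/\varphi(q)$, such that $|\rho_q(y)-y|\le C_\delta\,q^{-1+\delta}$ for every $\delta>0$, with $C_\delta$ depending only on $\delta$.
\end{lem}

\begin{proof}
List the elements of $F_q$ as $z_1<\dots<z_{\varphi(q)}$, and put $\rho_q(y)=z_j$ for $j-1<y\varphi(q)\le j$. By inclusion--exclusion,
\[
j=|F_q\cap(0,z_j]|=\sum_{\substack{k\mid q\\k\text{ squarefree}}}(-1)^{\omega(k)}\Big\lfloor\frac{qz_j}{k}\Big\rfloor .
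\]
The sum has $2^{\omega(q)}$ terms, and without the integer parts it equals $z_j\varphi(q)$. Thus $|z_j\varphi(q)-j|\le2^{\omega(q)}$. Since $\varphi(q)\ge q\,2^{-\omega(q)}$, we get
\[
|\rho_q(y)-y|\le\frac{2^{\omega(q)}+1}{\varphi(q)}\le\frac{2\cdot4^{\omega(q)}}q .
\]
Finally $4^{\omega(q)}=O_\delta(q^\delta)$, because $4\le\ell^\delta$ for all but finitely many primes $\ell$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:mean} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
Let $f\in C_c(X)$. For $y\in Q$ put $y^*=(\rho_q(y_2),\dots,\rho_q(y_n))$. When $y$ is uniform in $Q$, the lattice $x_{y^*}$ is uniform in $\Lambda_q$. By \eqref{eq:comm},
\[
x_{y^*}a_q(t)=x_ya_q(t)\,u_z,\qquad\text{where } z_i=q^{t_i-t_1}(y_i^*-y_i).
\]
For $t$ in the interior of $\Delta$ we have $t_i-t_1<1$ for all $i\ge2$, so $z\to0$ as $q\to\infty$ by Lemma \ref{lem:round}. By uniform continuity, $f(x_{y^*}a_q(t))-f(x_ya_q(t))$ tends to $0$ for almost every $(y,t)\in Q\times\Delta$. Being bounded, it also tends to $0$ in $L^1(Q\times\Delta)$. Therefore
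\[
\frac1{|\Lambda_q|}\sum_{x\in\Lambda_q}\big|S_q^\Delta f(x)-m(f)\big|
=\int_Q\big|S_q^\Delta f(x_{y^*})-m(f)\big|\,dy\le I_q+o(1),
\]
which tends to $0$ by Proposition \ref{prop:real}. Applying this to the functions $f_1,\dots,f_n$ of Lemma \ref{lem:sym}, we obtain the same conclusion with $\Df$ in place of $\Delta$. Lemma \ref{lem:trunc} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $|\Lambda_q'|\ge\alpha|\Lambda_q|$, then for every $f\in C_c(X)$,
\[
\Big|\frac1{|\Lambda_q'|V_q}\sum_{x\in\Lambda'_q}\mu_{xA}(f)-m(f)\Big|
\le\frac1{\alpha|\Lambda_q|}\sum_{x\in\Lambda_q}\big|V_q^{-1}\mu_{xA}(f)-m(f)\big|\longrightarrow0 .
\]
This proves (2), and (3) is the case $\alpha=1$.

For (1), choose a sequence $(\psi_k)_{k\ge1}$ in $C_c(X)$ such that convergence of locally finite measures on each $\psi_k$ implies convergence on all of $C_c(X)$. For example, take nonnegative cutoff functions equal to $1$ on the sets $K_{1/j}$, together with their products with a countable uniformly dense subset of $C_c(X)$. For $x\in\Lambda_q$ put
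\[
D_q(x)=\sum_{k\ge1}2^{-k}\min\big\{1,\,|V_q^{-1}\mu_{xA}(\psi_k)-m(\psi_k)|\big\}.
\]
By Theorem \ref{thm:mean}, the average $\eps_q$ of $D_q$ over $\Lambda_q$ tends to $0$. By Markov's inequality, the set $\Lambda_q'=\{x\in\Lambda_q\mid D_q(x)\le\sqrt{\eps_q}\}$ has at least $(1-\sqrt{\eps_q})|\Lambda_q|$ elements. For any choice of $x^{(q)}\in\Lambda'_q$ we have $V_q^{-1}\mu_{x^{(q)}A}(\psi_k)\to m(\psi_k)$ for every $k$, and hence $[\mu_{x^{(q)}A}]\to[m]$.
\end{proof}

\end{document}
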